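# Budgeted bandits by one backward pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha and Munagala proved that, in the budgeted Bayesian bandit problem, an efficiently computable policy that never revisits an arm earns a quarter of the adaptive optimum. We prove this, with one third in place of one quarter and for any order of the arms, from a single recursion evaluated once per state. The proof uses no linear program, no search for a multiplier, and no auxiliary policy that overruns the budget.

## 1. The theorem and its known proofs

### The problem

There are $n$ independent arms. Arm $i$ has a finite acyclic state graph $S_i$ and starts at its root $\rho_i$. Each state $u$ has a reward $r_u\ge0$.

Playing an arm at a non-leaf state $u$ costs $c_u\ge 0$ and moves that arm to state $v$ with probability $p_{uv}$. Each switch into arm $i$ costs a further $h_i\ge0$. Rewards form a martingale:
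$$r_u=\sum_v p_{uv}r_v .$$

A policy plays arms adaptively, then selects one arm and earns the reward of its current state. It is *feasible* if its total cost never exceeds a budget $C$. Let $\mathrm{OPT}$ be the largest expected reward of a feasible policy. A policy is *sequential* if it visits the arms in an order fixed in advance and never returns to an arm it has left.

The main theorem of Guha and Munagala [1, Theorem 3.3] is that a feasible sequential policy, computable in polynomial time, earns at least $\mathrm{OPT}/4$. Their policy is called GreedyOrder. Their proof bounds its reward by $\gamma^*/4$ from below, where $\gamma^*\ge\mathrm{OPT}$ is the value of a linear program (LP).

### Known proofs

- **Factor $1/4$** [1]. Solve the LP, extract randomized single-arm policies, and sort them by density. Analyse an execution that overruns the budget, using Markov's inequality and an area estimate from stochastic packing (see [4]). Then couple it to a feasible execution.

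- **Factor $1/(3+\varepsilon)$** (Guha and Munagala [2, Section 7]). Take the Lagrangian of a relaxation. Use binary search to find a common price that approximately equals the total surplus of the arms at that price. Account for the reward of the resulting single-arm policies, run in any order, and use the martingale property to cover the policy that the budget interrupts. This is the simplest earlier proof I know.

- **Factor $(1-e^{-2})/2\approx0.43$** (Guha [3, Theorem 2.1], stated for unit costs). Round the LP in density order. The analysis uses optional stopping, Markov's inequality, a recurrence for the probabilities of reaching the arms, and summation by parts. This constant is the best possible against $\gamma^*$ [3, Proposition 2.2].

### What is new

**Theorem 1.** *Fix any order of the arms. With a number of arithmetic operations linear in the number of states and transitions, one can compute a number $\Lambda$ and a deterministic feasible sequential policy, using that order, whose expected reward $\mathrm{ALG}$ satisfies*
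$$\mathrm{ALG}\ \ge\ \Lambda\ \ge\ \mathrm{OPT}/3 .$$

The main contribution is the proof, all of which is in Section 2. It makes two simplifications.

1. Each arm is priced at the total surplus of the arms *after* it. This price is already known when the arm is processed. The balancing equation of [2], the search for its solution, and the $\varepsilon$ all disappear.
2. The feasible policy is analysed directly, one move at a time, by an invariant that is linear in the remaining budget. Running out of budget is a one-line case of the induction. We never consider the probability of reaching an arm, or how an interrupted policy would have continued.

Section 3 is not needed for Theorem 1. It shows that the same argument also covers the LP benchmark, the original policy, and the constant of [3].

**Theorem 2.**

*(a) For every order, $\Lambda\ge\gamma^*/3$.*

*(b) GreedyOrder itself earns at least $\gamma^*/3\ge \mathrm{OPT}/3$.*

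*(c) For a uniformly random order, $\mathbb E\Lambda\ge\frac{1-e^{-2}}2\,\gamma^*$.*

To my knowledge, (c) is the first way to reach this constant with linearly many operations and without solving an LP.

**Credit.** With one common price, recursion (1) below is the single-arm dynamic program of [2]. Selecting the current arm when the budget runs out is from [1]. Computing prices backwards, so that they certify both a policy and an upper bound, is an idea used in network revenue management by Ma, Rusmevichientong, Sumida and Topaloglu [5]. The use of a random order follows the prophet secretary problem [6]. No result of these papers is used in the proofs.

## 2. Proof of Theorem 1

**Normalization.** Add $h_i$ to $c_{\rho_i}$ and drop the switching costs. This preserves the cost of every sequential policy and raises the cost of no policy, so it suffices to treat the new instance. Scale costs so that $C=1$. (If $C=0$, first replace it by a positive number smaller than every positive cost.)

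**The recursion.** Write $PV(u)=\sum_v p_{uv}V(v)$. For $i=n,n-1,\dots,1$, and for $u\in S_i$ from the leaves up, define
$$
\lambda_i=\sum_{j>i}V(\rho_j),\qquad
V(u)=\max\Big\{\underbrace{r_u-\lambda_i}_{\text{select}},\ \ \underbrace{0}_{\text{move on}},\ \ \underbrace{PV(u)-\lambda_ic_u}_{\text{play}}\Big\},
\tag{1}
$$
omitting the last term at leaves. Put $\Lambda=\sum_{j}V(\rho_j)$.

Informally, $\lambda_i$ is the worth of the later arms. Selecting arm $i$ forfeits all of it, and spending a fraction of the budget forfeits that fraction of it.

Clearly $V\ge0$ and $0\le\lambda_i\le\Lambda$. The martingale property and induction from the leaves give
$$
PV(u)\le r_u\qquad\text{and}\qquad V(u)\le r_u. \tag{2}
$$

**The policy.** Start at $\rho_1$. At a state $u$ of arm $i$, take the first action that attains the maximum in (1): select arm $i$, move on to $\rho_{i+1}$, or play arm $i$. If the action is a play that the remaining budget cannot pay for, select arm $i$ instead.

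This policy is feasible and sequential. Since $\lambda_n=0$, (2) shows that it selects arm $n$ if it gets that far.

**Step 1: $\mathrm{ALG}\ge\Lambda$.** We prove the following invariant.

> From a state $u\in S_i$ with remaining budget $b\in[0,1]$, the policy earns at least $V(u)+\lambda_i b$ in expectation.

Use induction on $u$, in the order in which $V$ was computed. It suffices to check that each action earns at least its own term in (1) plus $\lambda_ib$.

- *Select.* The reward is $r_u\ge(r_u-\lambda_i)+\lambda_ib$.
- *Move on.* By induction the policy earns at least $V(\rho_{i+1})+\lambda_{i+1}b$. This is at least $\lambda_ib$, because $V(\rho_{i+1})=\lambda_i-\lambda_{i+1}\ge0$.
- *Play, with $c_u\le b$.* By induction the policy earns at least $PV(u)+\lambda_i(b-c_u)$.
- *Play, with $c_u>b$.* The policy selects instead, and by (2) earns $r_u\ge PV(u)\ge PV(u)+\lambda_i(b-c_u)$.

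Taking $u=\rho_1$ and $b=1$ gives $\mathrm{ALG}\ge V(\rho_1)+\lambda_1=\Lambda$.

**Step 2: $\mathrm{OPT}\le3\Lambda$.** Since $\lambda_i\le\Lambda$, (1) gives
$$
r_u\le V(u)+\Lambda,\qquad PV(u)-V(u)\le\Lambda c_u. \tag{3}
$$
Run any feasible policy, and let $\Phi$ be the sum of $V$ over the current states of all arms. Initially $\Phi=\Lambda$. By (3), given the past, a play of cost $c$ raises $\Phi$ by at most $\Lambda c$ in expectation. The number of plays is bounded and their total cost is at most $1$, so at the end $\mathbb E\Phi\le2\Lambda$. By (3) and $V\ge0$, the selected reward is at most $\Phi+\Lambda$. Its expectation is therefore at most $3\Lambda$.

**Running time.** Recursion (1) reads each state and each transition once. The numbers have polynomial bit length: if $D$ is a common denominator of the normalized data, the $k$-th value of $V$ computed is a multiple of $D^{-k}$ in $[0,\max_u r_u]$. ∎

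*Remark.* The concave play costs mentioned in [1] need only a different normalization. Suppose a run of $k$ consecutive plays of arm $i$ costs $f_i(k)$, including any entry and exit fees, where $f_i$ is concave and nondecreasing and $f_i(0)=0$. Record the number of plays in the state, and charge $f_i(k)-f_i(k-1)$ for the $k$-th play. Sequential policies pay the same as before. By subadditivity, no policy pays more.

## 3. Supplement: proof of Theorem 2

After normalization, the LP of [1] maximizes $\sum_u r_ux_u$ over $w,x,z\ge0$, with $z_u=0$ at leaves, subject to
$$
\sum_u x_u\le1,\qquad \sum_u c_uz_u\le1,\qquad x_u+z_u\le w_u,
$$
$$
w_{\rho_i}=1,\qquad w_v=\sum_u z_up_{uv}\quad\text{for every non-root state }v .
$$
For any feasible policy, the probabilities $w_u,z_u,x_u$ that $u$ is reached, played and selected satisfy these constraints. Hence $\mathrm{OPT}\le\gamma^*$.

### (a) The LP benchmark

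This is Step 2 written for the LP. Let $t\ge0$, and let $V\ge0$ be any function satisfying (3) with $t$ in place of $\Lambda$. For an optimal LP solution,
$$
\begin{aligned}
\gamma^*&\le t+\sum_u(w_u-z_u)V(u)\\
&=t+\sum_iV(\rho_i)+\sum_uz_u\big(PV(u)-V(u)\big)\\
&\le 2t+\sum_iV(\rho_i).
\end{aligned}
\tag{4}
$$
Taking $V$ from (1) and $t=\Lambda$ gives $\gamma^*\le3\Lambda$. ∎

### (b) The original policy

Take an optimal LP solution and put
$$
R_i=\sum_{u\in S_i}r_ux_u,\qquad \mu_i=\sum_{u\in S_i}(x_u+c_uz_u).
$$
Then $\sum_i R_i=\gamma^*$ and $\sum_i\mu_i\le2$.

GreedyOrder numbers the arms by nonincreasing $R_i/\mu_i$. (An arm with $\mu_i=0$ has $R_i=0$ and may go anywhere.) At state $u$ it selects with probability $x_u/w_u$, plays with probability $z_u/w_u$, and otherwise moves on. If it cannot pay for a play, it selects the current arm.

For $0\le i\le n$, use the prices
$$
\lambda_i=\frac{\sum_{j>i}R_j}{1+\sum_{j>i}\mu_j}.
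$$
Replace the maximum in (1) by the average over GreedyOrder's actions. That is, for $u\in S_i$, define $V$ by
$$
w_uV(u)=x_u(r_u-\lambda_i)+z_u\big(PV(u)-\lambda_ic_u\big),
$$
with $V(u)=0$ if $w_u=0$. Then (2) holds by the same induction as before. Summing the last display over $u\in S_i$, and then using the definition of the prices, gives
$$
V(\rho_i)=R_i-\lambda_i\mu_i=(\lambda_{i-1}-\lambda_i)\Big(1+\sum_{j\ge i}\mu_j\Big).
$$
The sorted order gives $R_i\ge\lambda_i\mu_i$, and therefore
$$
V(\rho_i)\ge\lambda_{i-1}-\lambda_i\ge0. \tag{5}
$$

The four cases of Step 1 need only (2), (5) and $\lambda_i\ge0$. Moving on from arm $n$ earns at least $0=\lambda_nb$. So each action again earns at least its own term plus $\lambda_ib$, and averaging over the actions proves the invariant. Hence GreedyOrder earns at least $V(\rho_1)+\lambda_1\ge\lambda_0\ge\gamma^*/3$. ∎

### (c) Random order

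Let $Q_j(t)$ be the value at $\rho_j$ when recursion (1) is run on arm $j$ with price $t\ge0$. By (4),
$$
\sum_jQ_j(t)\ge\gamma^*-2t\qquad\text{for all }t\ge0. \tag{6}
$$
By induction from the leaves, $Q_j$ is nonnegative, nonincreasing and convex. Put $F_j(t)=t+Q_j(t)$. This function is convex and satisfies $F_j(t)\ge r_{\rho_j}=F_j(0)$, so it is nondecreasing.

Let $\sigma$ be the uniformly random order in which the backward pass processes the arms. The successive prices are
$$X_0=0,\qquad X_k=F_{\sigma(k)}(X_{k-1}),$$
and $\Lambda=X_n$.

Fix $k$. For each arm $j$, let $Y_j$ be the price obtained by processing only the first $k-1$ arms of $\sigma$ other than $j$. We use two facts about $Y_j$.

- Its list of arms is $\sigma(1),\dots,\sigma(k)$ with one entry deleted. Every $F_i$ is nondecreasing and satisfies $F_i(t)\ge t$, so $Y_j\le X_k$.
- Its list is a uniformly random sequence of $k-1$ distinct arms other than $j$. So $Y_j$ has the distribution of $X_{k-1}$ given $\sigma(k)=j$.

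With (6), these give
$$
\mathbb EX_k-\mathbb EX_{k-1}
=\frac1n\sum_j\mathbb E\,Q_j(Y_j)
\ \ge\ \frac1n\,\mathbb E\sum_jQ_j(X_k)
\ \ge\ \frac{\gamma^*-2\,\mathbb EX_k}{n}.
$$
Thus $d_k=\gamma^*-2\,\mathbb EX_k$ satisfies $d_k\le d_{k-1}/(1+2/n)$, and so
$$
\gamma^*-2\,\mathbb E\Lambda\le(1+2/n)^{-n}\,\gamma^* .
$$
Adding one-state arms of reward $0$ changes neither $\gamma^*$ nor the distribution of $\Lambda$. We may therefore let $n\to\infty$ on the right, which gives $\mathbb E\Lambda\ge\frac{1-e^{-2}}2\gamma^*$. ∎
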